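\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}

\title{When does an osculating linear space lie on a smooth variety?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{osculating linear spaces, focal loci, Milnor number, Seshadri constants}

\begin{document}

\begin{abstract}
Let $L$ be a linear space of dimension $k$ osculating to order $m$ at a general point of a variety $X^n\subset\PP^{n+a}$. Landsberg proved that $L\subset X$ if $m\ge n-k+2$. We show that this is sharp for all $n,k,a$, but that far fewer derivatives are needed when $X$ is a smooth hypersurface or complete intersection. In that case $m^k>\binom nk$ suffices. In particular $m\ge en/k$ suffices, whereas $m=\lfloor n/k\rfloor$ does not. For an arbitrary smooth variety and $k\geq 2$, it suffices that $m^2>\binom{n-k+2}2$. We also show that an isolated singularity of a $k$-plane section of any hypersurface, at a general point of the hypersurface, has Milnor number at most $\binom nk$. This bound is attained for all $n$ and $k$.
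\end{abstract}

\maketitle

Suppose a linear space has high contact with a variety at a general point. How high must the contact be to force the space to lie on the variety? For lines on surfaces the answer, order three, goes back to Monge, Cayley and Salmon. Landsberg \cite{L1} proved that on an $n$-fold, order $n+1$ suffices for lines and order four suffices for $(n-2)$-planes. In \cite{L2} he obtained the order $n-k+2$ for $k$-planes, which contains both results. To our knowledge this is the best bound known without genericity hypotheses on the differential invariants. We show that on a smooth complete intersection the right order of magnitude is $n/k$.

The case of lines is related to Ran's secant lemma \cite{R}. Patel, Riedl, Smith and Tseng \cite{PRST} treated it by deformation theory, and they and Beheshti and Mukhopadhyay \cite{BM} studied the dimension of the space of highly tangent lines to a smooth hypersurface. Like these authors, we use the first order deformations of the osculating space, that is, the classical method of foci. For a line, the bound comes from the degree of a determinant. For a $k$-plane we use instead the degree of a subvariety of the Segre variety $\PP^k\times\PP^{n-k}$. B\'ezout counts of a similar kind, for the kernel of a matrix of linear forms, appear in the lower bounds for determinantal complexity of Sheshadri \cite{S} and of Kumar and Volk \cite{KV}.

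\bigskip
\noindent\S 1. \emph{Statements of results.}
\smallskip

We work over $\C$, with $1\le k<n$ and $a,m\ge1$. A \emph{patch} is a connected complex submanifold $X^n$ of an open subset of $\PP^{n+a}$, for example the smooth locus of a projective variety. A linear space $L^k$ \emph{osculates to order $m$} at $x\in X$ if the restriction to $L$ of every local equation of $X$ vanishes to order at least $m+1$ at $x$. For a patch, $L\subset X$ refers to the germs at $x$.

A statement holds at a \emph{general} point if it holds, for all $L$ at once, at every $x$ outside a set of measure zero. When $X$ is algebraic, the exceptional sets below are constructible, so they lie in proper subvarieties.

\begin{theorem}[Main Theorem]\label{main}
Let $X^n\subset\PP^{n+a}$ be a smooth complete intersection, for example a smooth hypersurface. Let $L^k$ osculate to order $m$ at a general point of $X$. If
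\[
m^k>\binom nk,
\]
and in particular if $m\ge en/k$, then $L\subset X$.

More generally, allow the complete intersection $X$ to be singular, and let $1\le c\le k$. If $\dim(L\cap\Sing X)<k-c$ (with $\dim\emptyset=-1$) and $m^c>\binom{n-k+c}c$, then $L\subset X$.
\end{theorem}

For $k=1$ this is the order $n+1$ of \cite{L1}. For every $k\ge2$ the order required is smaller than $n-k+2$. For $n=100$ and $k=10$, for instance, it is $22$ instead of $92$. For $k\ge n/2$ order four suffices, as the generic count in \cite{L1} predicts. Theorem \ref{fermat} below shows that the bound is optimal up to the factor $e$.

Smoothness lowers the order for other varieties as well.

\begin{theorem}\label{smooth}
Let $X^n\subset\PP^{n+a}$ be any smooth projective variety, and let $L^k$ osculate to order $m$ at a general point. Then $L\subset X$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k\ge2$ and $m^2>\binom{n-k+2}2$;
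\item[(ii)] $m^k>\binom{a(n-k)+k}k$, which holds if $m\ge ean/k$.
\end{enumerate}
\end{theorem}

Thus the first assertion of Theorem \ref{main} holds for all smooth varieties when $k=2$. On a smooth variety, order two suffices when $k=n-1\ge2$, and order three suffices when $k=n-2\ge2$.

The next two results are local. They rest on the observation that a line osculating to order exactly $m$ meets a hypersurface in a singularity of Milnor number $m$. In these terms, the theorem on lines has a sharp extension to every $k$.

\begin{theorem}\label{milnor}
Let $X^n\subset\PP^{n+1}$ be a patch of a hypersurface, and let $x\in X$ be a general point. If $X\cap L^k$ has an isolated singularity at $x$, then its Milnor number is at most $\binom nk$.
\end{theorem}

In any codimension, osculation that is too low to force containment still forces a large intersection.

\begin{theorem}\label{patch}
Let $X^n\subset\PP^{n+a}$ be a patch, and let $L^k$ osculate to order $m$ at a general point $x$. If $1\le c\le k$ and $m^c>\binom{n-k+c}c$, then $\dim_x(X\cap L)>k-c$.
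\end{theorem}

The case $c=1$ is the bound $n-k+2$ of \cite{L2}. We now turn to sharpness.

\begin{theorem}\label{fermat}
Let $X^n\subset\PP^{n+1}$ be the Fermat hypersurface of degree $d>n/k$. At a general point $x\in X$ there is an $L^k\not\subset X$ osculating to order $\lfloor n/k\rfloor$. If $d\ge n-k+2$, it can be chosen so that $X\cap L$ has an isolated singularity at $x$ with Milnor number $\binom nk$.
\end{theorem}

\begin{theorem}\label{sharp}
For all $n,k,a$ there is a patch $X^n\subset\C^{n+a}$, not contained in a hyperplane, which has at every point an $L^k\not\subset X$ osculating to order $n-k+1$. For $n=2k$ and $a=1$ there is such a patch whose second fundamental form is everywhere nondegenerate.
\end{theorem}

So for patches the exact order is $n-k+2$, whatever the codimension. The second assertion shows that smoothness in Theorem \ref{main} cannot be replaced by nondegeneracy of the Gauss map. The case $k=n-1$ shows that Theorem 4 of the arXiv version of \cite{L1}, which asserts that order two suffices when $a\ge2$, needs an additional hypothesis. By Theorem \ref{smooth} its containment statement holds for smooth projective varieties of dimension at least three.

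Two questions remain open. The least order that works for all smooth hypersurfaces lies between $\lfloor n/k\rfloor+1$ and $\lfloor\binom nk^{1/k}\rfloor+1$, and we do not know its exact value in general. We also do not know whether Theorem \ref{main} holds for all smooth varieties when $k\ge3$.

\bigskip
\noindent\S 2. \emph{Proofs.}
\smallskip

Put $s=n-k$. We use three standard results.

\smallskip
(A) \emph{Thom's condition holds generically} (\cite[\S5]{H}; see also \cite{HMS}). Let $M$ be a complex manifold. Let $\psi(\tau,p)$ be holomorphic near $M\times\{0\}$ in $M\times\C^k$, with $\psi(\tau,0)=0$. Then for every $\tau$ in a dense open subset of $M$,
\[
|\partial_\tau\psi(\tau,p)|=o(|\partial_p\psi(\tau,p)|)\qquad(p\to0).
\]
Here $U=o(V)$ means that for each $\epsilon>0$ one has $|U|\le\epsilon|V|$ near $p=0$.

\smallskip
(B) \emph{B\'ezout's theorem} (\cite[\S12.3]{F}). An irreducible component of a linear section of a projective variety $Y$ has degree at most $\deg Y$. If $\dim Y$ hyperplanes have an isolated intersection with $Y$ at a smooth point of $Y$, then the intersection multiplicity there is at most $\deg Y$.

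\smallskip
(C) \emph{The upper bound for Seshadri constants} (\cite[5.1.5 and 5.1.9]{La}). Let $y$ be a smooth point of an irreducible projective variety $Y$ of dimension $c$. If $\deg C\ge m\mult_yC$ for every irreducible curve $C\subset Y$ through $y$, then $\deg Y\ge m^c$.

\smallskip
We prove Theorems \ref{main}--\ref{patch} by contradiction, starting from a common construction. Consider the Grassmann bundle of pairs $(x,L)$, where $x$ is a smooth point of $X$ and $L^k$ is tangent to $X$ at $x$. In each theorem, the pairs violating the statement form an open subset of a closed analytic subset of this bundle. Indeed, osculation to order $m$ is a closed analytic condition. So is the condition that the Milnor number, finite or not, exceeds a given integer, since this is a rank condition on a finite jet. The other conditions are open by semicontinuity.

The violating pairs therefore form a countable union of complex manifolds. If their image in $X$ does not have measure zero, then by Sard's theorem one of these manifolds submerses to $X$ at some point. So we may assume that there is \emph{a holomorphic family of violating pairs $(t,L_t)$, where $t$ runs over an open subset $T$ of $X$.}

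Shrink $T$ and choose affine coordinates $(u,v,z)\in\C^k\times\C^s\times\C^a$ in which $X$ is a graph $z=g(u,v)$ and each $L_t$ is a graph over the $u$-space. Let $t=(t',t'')\in\C^k\times\C^s$ denote the $(u,v)$-coordinates of a point of $T$. Then $L_t$ is parametrized by
\[
\Phi(t,p)=\bigl(t'+p,\ t''+P(t)p,\ g(t)+R(t)p\bigr),\qquad p\in\C^k,
\]
where $P$ and $R$ are holomorphic matrices. Put $f=z-g(u,v)$ and $\phi=f\circ\Phi$. These take values in $\C^a$, and $\phi(t,0)=0$.

Apply (A) to the function $\xi\cdot\phi(t,p)$, with parameter $\tau=(t,\xi)\in T\times\C^a$. Its derivative with respect to $\xi$ is $\phi$. We obtain a point $x\in T$ and a nonempty open set $\Omega\subset\C^a$ such that the estimate of (A) holds at $(x,\xi)$ for all $\xi\in\Omega$. Put $L=L_x$, and identify $\xi$ with the conormal vector $\xi\cdot df\in N^*_xX$.

An affine change of coordinates, preserving the functions $f$ and $\phi$ and the form of $\Phi$, makes $x$ the origin and gives $L=\{v=z=0\}$ and $dg(0)=0$. After a further linear change of $z$, we may take
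\begin{equation}\label{choice}
dz^1,\dots,dz^a\quad\text{to be any basis of $N_x^*X$ contained in $\Omega$.}
\end{equation}
From now on all functions are evaluated at $t=0$, and $p$ is regarded as an affine coordinate on $L$. For each $\alpha=1,\dots,a$ we have
\begin{equation}\label{thom}
|\phi|+|\partial_t\phi^\alpha|=o(|\partial_p\phi^\alpha|).
\end{equation}

Let $A_j(p)$, for $1\le j\le s$, be the $(v,z)$-component of $\partial\Phi/\partial t''_j$. Let $B_i(p)$, for $1\le i\le k$, be the $(v,z)$-component of $\partial\Phi/\partial t'_i$. These vectors in $\C^{s+a}$ are \emph{affine} functions of $p$, and $A_j(0)=(e_j,0)$. Hence for each $\alpha$ the linear system
\[
\eta^\alpha\cdot A_j(p)=0\quad(1\le j\le s),\qquad
\eta^\alpha=(\eta^\alpha_1,\dots,\eta^\alpha_s,e_\alpha)\in\C^s\times\C^a,
\]
has a unique solution $\eta^\alpha(p)$ near $0$, which is rational in $p$ and regular at $0$. Put
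\[
\theta^\alpha_i=\eta^\alpha\cdot B_i,\qquad\theta^\alpha=(\theta^\alpha_1,\dots,\theta^\alpha_k).
\]
The rational map $\theta^\alpha$ will serve as a substitute for the gradient of $\phi^\alpha$.

\begin{lemma}\label{approx}
For $p$ near $0$ one has $|\theta^\alpha+\partial_p\phi^\alpha|\le\frac12|\partial_p\phi^\alpha|$. If moreover $\theta^\alpha(p)=0$, then $p\in X$, and the hyperplane $\eta^\alpha(p)\cdot(v,z)=0$ is tangent to $X$ at $p$.
\end{lemma}

\begin{proof}
At the point $(p,0,0)$ we have $df^\alpha=(\partial_p\phi^\alpha,h^\alpha)$, where $h^\alpha=(-\partial_vg^\alpha(p,0),e_\alpha)$. The chain rule gives
\[
h^\alpha\cdot A_j=\frac{\partial\phi^\alpha}{\partial t''_j},\qquad
h^\alpha\cdot B_i=\frac{\partial\phi^\alpha}{\partial t'_i}-\frac{\partial\phi^\alpha}{\partial p_i}.
\]
The vector $h^\alpha-\eta^\alpha$ has zero $z$-component, and the $v$-components of the $A_j$ form an invertible matrix near $0$. So the first equation and \eqref{thom} give $h^\alpha-\eta^\alpha=o(|\partial_p\phi^\alpha|)$. The second equation then gives $\theta^\alpha+\partial_p\phi^\alpha=o(|\partial_p\phi^\alpha|)$, which proves the inequality.

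If $\theta^\alpha(p)=0$, the inequality forces $\partial_p\phi^\alpha(p)=0$. Then $\phi(p)=0$ by \eqref{thom}, so $p\in X$. Also $h^\alpha(p)=\eta^\alpha(p)$, so $df^\alpha=(0,\eta^\alpha(p))$ at $p$.
\end{proof}

Now fix an integer $b$ with $1\le b\le a$, and a projective subspace $L'\subset L$ of dimension $c\geq 1$ through $x$. Let $Y\subset L'\times\PP^{bs}$ be the closure of the graph of
\[
p\longmapsto[w_0:w^\alpha_j]=[1:\eta^\alpha_j(p)],\qquad 1\le\alpha\le b,\quad 1\le j\le s.
\]
We measure degrees on $Y$ in the Segre embedding. The projection $Y\to L'$ is an isomorphism over a neighborhood of $x$. Let $y\in Y$ be the point over $x$.

Write $w^\alpha=(w^\alpha_1,\dots,w^\alpha_s,w_0e_\alpha)$. After homogenizing in $p$, the expressions $w^\alpha\cdot A_j(p)$ and $w^\alpha\cdot B_i(p)$ are bilinear, so they are linear forms in the Segre embedding. The forms $w^\alpha\cdot A_j$ cut out $Y$ near $y$. Thus $Y$ is a component of a linear section of $\PP^c\times\PP^{bs}$, and (B) gives
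\begin{equation}\label{degree}
\deg Y\le\binom{bs+c}c .
\end{equation}
The forms $w^\alpha\cdot B_i$ restrict near $y$ to the functions $\theta^\alpha_i$. Call an irreducible curve $C\subset Y$ through $y$ a \emph{contact curve} if all the forms $w^\alpha\cdot B_i$, with $\alpha\le b$ and $i\le k$, vanish on it. By Lemma \ref{approx}, the image of a contact curve in $L'$ lies in $X$ near $x$.

\begin{lemma}\label{count}
Suppose that $L$ osculates to order $m$ at $x$, and that $\deg C\ge m\mult_yC$ for every contact curve $C$. Then $m^c\le\binom{bs+c}c$.
\end{lemma}

\begin{proof}
We have $|\partial_p\phi^\alpha|=O(|p|^m)$. By Lemma \ref{approx}, each $\theta^\alpha_i$ therefore vanishes to order at least $m$ at $y$. If an irreducible curve $C$ through $y$ is not a contact curve, then one of the linear forms $w^\alpha\cdot B_i$ is not identically zero on $C$, and so $\deg C\ge m\mult_yC$. Now apply (C) and \eqref{degree}.
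\end{proof}

\begin{proof}[Proof of Theorem \ref{milnor}]
Here $a=b=1$, and we take $L'=L$. The map $-\partial_p\phi$ has an isolated zero at $0$, whose local degree is the Milnor number $\mu$. By Lemma \ref{approx}, the linear homotopy from $-\partial_p\phi$ to $\theta$ has no zeros in a punctured neighborhood of $0$. So $\theta$ also has an isolated zero of local degree $\mu$. That is, the $k$ hyperplanes $w\cdot B_i=0$ have an isolated intersection of multiplicity $\mu$ with $Y$ at $y$. By (B) and \eqref{degree}, $\mu\le\binom{s+k}k=\binom nk$, so the pair $(x,L)$ does not violate the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patch}]
Suppose $\dim_x(X\cap L)\le k-c$. Choose $L'$ of dimension $c$ so that $x$ is an isolated point of $X\cap L'$, and take $b=1$. There are no contact curves, so Lemma \ref{count} gives $m^c\le\binom{s+c}c$, a contradiction.
\end{proof}

For a projective variety we control the contact curves through the conormal bundle $N^*$ of its smooth locus. This is the only place where smoothness far from $x$ is used.

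\begin{lemma}\label{conormal}
Let $X$ be a projective variety with $L'\cap\Sing X=\emptyset$, and let $L$ osculate to order $m$ at $x$. Suppose that for every irreducible curve $\Gamma\subset X\cap L'$ through $x$, the pullback of $N^*$ to the normalization $\tilde\Gamma$ has a quotient line bundle $\mathcal Q$ such that
\begin{enumerate}
\item[(a)] $\deg\mathcal Q\le-m\mult_x\Gamma$, and
\item[(b)] at some point of $\tilde\Gamma$ over $x$, one of $dz^1,\dots,dz^b$ has nonzero image in $\mathcal Q$.
\end{enumerate}
Then $m^c\le\binom{bs+c}c$.
\end{lemma}

\begin{proof}
Let $C$ be a contact curve and let $\Gamma\subset X\cap L'$ be its image. Since $Y\to L'$ is an isomorphism over a neighborhood of $x$, the two curves have the same normalization, and $\mult_yC=\mult_x\Gamma$.

Regard $v$ and $z$ as homogeneous coordinates. The rule $w\mapsto w^\alpha\cdot(v,z)$ maps $\cO_{\PP^{bs}}(-1)$ to the trivial bundle of linear forms on $\C^{n+a+1}$. The forms vanishing on the embedded tangent spaces of $X$ make up the subbundle $N^*(1)$, which is defined along all of $\Gamma$. By Lemma \ref{approx}, the pullback of our map to $\tilde\Gamma$ takes values in $N^*(1)$ near the points over $x$, and hence everywhere. Twisting by $\cO_{L'}(-1)$, we obtain maps
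\[
\cO_Y(-1)|_{\tilde\Gamma}\longrightarrow N^*|_{\tilde\Gamma}\qquad(1\le\alpha\le b).
\]
At each point over $x$, the image of the $\alpha$-th map is spanned by $dz^\alpha$. By (b), one of these maps induces a nonzero map to $\mathcal Q$. Therefore $\deg C\ge-\deg\mathcal Q\ge m\mult_yC$, and Lemma \ref{count} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is the case $c=k$ of the second, together with the inequality $\binom nk<(en/k)^k$. Let the ideal of $X$ be generated by forms $Q_1,\dots,Q_a$ of degrees $d_1,\dots,d_a$, so that $N^*=\bigoplus\cO(-d_\beta)$. Suppose $L\not\subset X$, say $Q_1|_L\ne0$. This form vanishes to order at least $m+1$ at $x$, so $d_1\ge m+1$.

Since $\dim(L\cap\Sing X)<k-c$ and $x\notin\Sing X$, a general $L'\subset L$ of dimension $c$ through $x$ misses $\Sing X$. Take $b=1$. Using \eqref{choice}, choose $dz^1$ to have nonzero component in the summand $\cO(-d_1)$. For a curve $\Gamma$ as in Lemma \ref{conormal}, let $\mathcal Q$ be the pullback of $\cO(-d_1)$. Then (b) holds by the choice of $dz^1$, and (a) holds because $d_1\deg\Gamma\ge m\mult_x\Gamma$. Hence $m^c\le\binom{s+c}c$, a contradiction.
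\end{proof}

For other smooth varieties, the quotient $\mathcal Q$ is found by differentiating the equations of $X$ along $L$.

\begin{lemma}\label{quotient}
Let $X$ be a smooth projective variety, and let $L\not\subset X$ osculate to order $m$ at $x$. For every irreducible curve $\Gamma\subset X\cap L$ through $x$, the bundle $N^*|_{\tilde\Gamma}$ has a quotient line bundle of degree at most $-(m+1)\mult_x\Gamma$.
\end{lemma}

\begin{proof}
Let $I$ be the homogeneous ideal of $X$. Let $r$ be the least multiplicity of $Q|_L$ at the generic point of $\Gamma$, as $Q$ ranges over the forms in $I$. Then $1\le r<\infty$. Choose a partial derivative $\mathcal D$ of order $r$, in homogeneous coordinates on $L$, such that $\mathcal D(Q|_L)$ is not identically zero on $\Gamma$ for some $Q\in I$.

For every $Q\in I$, the derivatives of $Q|_L$ of order less than $r$ vanish on $\Gamma$. By Leibniz's rule, $Q\mapsto\mathcal D(Q|_L)|_\Gamma$ is therefore linear over the polynomial ring. It kills $I^2$, because $I$ vanishes on $\Gamma$. So it defines a nonzero map $N^*|_{\tilde\Gamma}\to\cO(-r)|_{\tilde\Gamma}$. Let $\mathcal Q$ be the image.

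Each $\mathcal D(Q|_L)$ vanishes at $x$ to order at least $r'=\max(0,m+1-r)$. Consequently
\[
\deg\mathcal Q\le-r\deg\Gamma-r'\mult_x\Gamma\le-(m+1)\mult_x\Gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Suppose $L\not\subset X$. Lemma \ref{quotient} supplies quotients satisfying condition (a) of Lemma \ref{conormal}. It remains to arrange condition (b).

For (i), choose a plane $L'\subset L$ through $x$ with $L'\not\subset X$, and take $b=1$. There are only finitely many irreducible curves $\Gamma\subset X\cap L'$ through $x$. For each one, fix the quotient $\mathcal Q$ and a point of $\tilde\Gamma$ over $x$. The kernel of $N^*\to\mathcal Q$ at that point is a hyperplane in $N_x^*X$. By \eqref{choice} we may choose $dz^1$ outside these finitely many hyperplanes. Then (b) holds, and $m^2\le\binom{s+2}2$, a contradiction.

For (ii), take $L'=L$ and $b=a$. Then (b) holds because the $dz^\alpha$ span $N^*_xX$. So $m^k\le\binom{as+k}k<(ean/k)^k$, again a contradiction.
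\end{proof}

\begin{proof}[Proof of Theorem \ref{fermat}]
Let $x=[x_0:\dots:x_{n+1}]$ and put $\lambda_i=x_i^d$, so that $\sum\lambda_i=0$. For general $x\in X$, no nonempty proper subsum of the $\lambda_i$ vanishes. For $\zeta\in\C^{n+2}$ put $\sigma_j=\sum_i\lambda_i\zeta_i^j$, so that $\sigma_0=0$. The $n$ homogeneous equations $\sigma_1=\dots=\sigma_n=0$ have a nonzero solution with $\zeta_0=0$. Fix one.

If the $\zeta_i$ took at most $n+1$ distinct values, then by Vandermonde's determinant the $\lambda_i$ would sum to zero over each level set of $\zeta$. This is impossible, since $\zeta$ is not constant. So the $\zeta_i$ are distinct, and Vandermonde's determinant now gives $\sigma_{n+1}\ne0$.

For $p\in\C^k$ write
\[
E_p(\tau)=1+p_1\tau+\dots+p_k\tau^k,\qquad E_p(\tau)^d=\sum_jG_j(p)\tau^j.
\]
Give $p_i$ weight $i$. Then $G_j$ is weighted homogeneous of weight $j$, and it is nonzero for $j\le kd$. Let $L$ be the $k$-plane through $x$ parametrized by $p\mapsto[x_iE_p(\zeta_i)]_i$. The equation of $X$ restricts on $L$ to
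\[
\phi=\sum_j\sigma_jG_j=\sigma_{n+1}G_{n+1}+(\text{terms of higher weight}).
\]
This is nonzero because $kd\ge n+1$. A monomial of weight greater than $n$ has degree greater than $n/k$, so $L$ osculates to order $\lfloor n/k\rfloor$.

Now let $d\ge n-k+2$, and write $E_p^{d-1}=\sum b_j\tau^j$. Then $\partial G_{n+1}/\partial p_i=d\,b_{n+1-i}$. At a critical point of $G_{n+1}$, the $k$ consecutive coefficients $b_{n-k+1},\dots,b_n$ therefore vanish. The identity $E_p\,(E_p^{d-1})'=(d-1)E_p'\,E_p^{d-1}$ gives the recurrence
\[
jb_j=\sum_{i=1}^k(di-j)\,p_i\,b_{j-i},
\]
so $b_j=0$ for all $j>n-k$. Since $d-1>n-k$, the polynomial $E_p$ is constant, that is, $p=0$.

Thus $G_{n+1}$ has an isolated critical point, and $\phi$ is semi-quasihomogeneous. Such a function has an isolated critical point, whose Milnor number is given by the weights \cite[\S12]{AGV}:
\[
\mu=\prod_{i=1}^k\Bigl(\frac{n+1}i-1\Bigr)=\binom nk.\qedhere
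\]
\end{proof}

\noindent\textbf{Remark.} As $d\to0$ formally, $G_{n+1}/d$ tends to the coefficient of $\tau^{n+1}$ in $\log E_p$. Up to sign this is Gepner's potential \cite{G}, whose Jacobian ring is the cohomology ring of the Grassmannian of $k$-planes in $\C^n$. This suggested the example.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $r=n-k+1$. The elements with constant term $1$ in $\C[\varepsilon]/(\varepsilon^{r+a+1})$ form an affine space $\C^{r+a}$. Under multiplication they also form a group, which acts on this space by affine maps. Let $X_0$ be the subgroup
\[
X_0=\{\exp(t_1\varepsilon+\dots+t_r\varepsilon^r)\}.
\]
It lies in no hyperplane, because the curve $\exp(t\varepsilon)$ lies in none. Its equations are the coefficients of $\varepsilon^j$ in the logarithm, for $r<j\le r+a$. On the line $1+p\varepsilon$ these restrict to $\pm p^j/j$, so the line osculates to order exactly $r$ at the identity. Its translates under $X_0$ do the same at every point of $X_0$. Now take $X=X_0\times\C^{k-1}$, and let $L$ be the product of such a line with $\C^{k-1}$.

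For the second assertion, let $X\subset\C^k\times\C^k\times\C$ be the graph of
\[
g(u,v)=u_1^{k+2}+\sum_{j=1}^kv_jh_j(u),\qquad h_1=u_1,\quad h_j=u_j-u_1^j\ \ (j\ge2).
\]
The function $g$ is affine in $v$, and the Jacobian matrix of $h$ is unipotent. So the Hessian of $g$ is everywhere nondegenerate.

Fix $(u^0,v^0)$ and put $q=u_1-u_1^0$. Let $W$ be the space of functions $\ell_0+\sum_j\ell_jh_j$, where $\ell_0,\dots,\ell_k$ are affine functions of $u$ and $\ell_1,\dots,\ell_k$ vanish at $u^0$. This space contains $qh_1=qu_1$. For $2\le j\le k$ it contains $qu_1^j$, which differs from $(u_j-u_j^0)h_1-qh_j$ by an affine function. So $W$ contains every polynomial in $u_1$ of degree at most $k+1$. We can therefore write
\[
g(u,v^0)-q^{k+2}=\ell_0+\sum_j\ell_jh_j
\]
with $\ell_0,\dots,\ell_k$ as above. The $k$-plane defined by $v_j=v^0_j-\ell_j(u)$ and $z=\ell_0(u)$ passes through the point of $X$ over $(u^0,v^0)$. On it, $g-z$ restricts to $q^{k+2}$. So it osculates to order exactly $k+1=n-k+1$.
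\end{proof}

\end{document}
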